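\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ret}{Ret}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Algebraic relations between orbits of loxodromic automorphisms]{Algebraic relations between orbits of loxodromic automorphisms of affine surfaces}
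\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Mordell--Lang theorem of arbitrary rank for loxodromic automorphisms $f_1,\dots,f_r$ of complex affine surfaces. If each point $x_i$ lies outside an explicit countable set, then the tuples $(n_1,\dots,n_r)$ for which $(f_1^{n_1}(x_1),\dots,f_r^{n_r}(x_r))$ belongs to a given subvariety form a finite union of cosets of subgroups of $\Z^r$. Apart from quotients of the algebraic torus, every relation between the orbits comes from invariant correspondences between two of the surfaces. The same holds for all integer points of H\'enon maps over $\Z$ whose degrees are powers of one integer.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Loxodromic automorphisms of affine surfaces}
Let $X$ be a normal affine surface over $\C$. The \emph{dynamical degree} of $f\in\Aut(X)$ is $\lambda(f)=\lim_n(\deg f^n)^{1/n}$, with degrees computed on any polarised completion of $X$. One calls $f$ \emph{loxodromic} when $\lambda(f)>1$. The main examples are H\'enon maps of the plane, pseudo-Anosov mapping classes acting on Markov surfaces, and hyperbolic monomial maps of $\G_m^2$. We put $\OO_f(x)=\{f^n(x):n\in\Z\}$.

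We call a loxodromic automorphism $f$ \emph{toric} if $\pi\circ g=f^N\circ\pi$ for some finite surjective morphism $\pi:\G_m^2\to X$, some $g\in\Aut(\G_m^2)$ and some $N\geq1$. The dynamical degree of a toric automorphism is irrational. That of an automorphism of $\A^2$ is an integer, so automorphisms of $\A^2$ are never toric.

\subsection{The Mordell--Lang problem for a product of orbits}
Ghioca, Tucker and Zieve \cite{GTZ} proved that two nonlinear complex polynomials have a common iterate as soon as two of their orbits have infinite intersection. Abboud \cite{Abb24} proved the same for two loxodromic automorphisms of an affine surface. These theorems describe how a product of two orbits meets the diagonal. The general problem is to allow any number of orbits and any subvariety.

Let $f_i$ be a loxodromic automorphism of a normal affine surface $X_i$, and let $x_i\in X_i(\C)$, for $1\leq i\leq r$. The \emph{return set} of a closed subvariety $V\subset X_1\times\dots\times X_r$ is
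\[
 \Ret(V)=\{(n_1,\dots,n_r)\in\Z^r:(f_1^{n_1}(x_1),\dots,f_r^{n_r}(x_r))\in V\}.
\]
Question 1.6 of \cite{GTZ} asks, for commuting endomorphisms of any variety, whether such a set is a finite union of cosets of subgroups. For translations of a semiabelian variety this is the Mordell--Lang conjecture. For a single automorphism the answer is positive \cite{Bel,BGT}. In higher rank it is negative in general: Scanlon and Yasufuku \cite{ScY} realise every exponential-polynomial set as a return set. Positive results for nonlinear maps include lines in a product of polynomial orbits \cite{GTZ} and the diagonal for two rational functions \cite{Rat}; see also \cite{Zha} for a related problem of rank two. We know of no earlier result that covers all subvarieties, even for two H\'enon maps.

Fix a countable algebraically closed field $k\subset\C$ over which the $X_i$ and the $f_i$ are defined. For maps with algebraic coefficients one takes $k=\overline\Q$.

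\begin{thm}\label{thm:cosets}
Suppose that $x_i\notin X_i(k)$ for every $i$. Then, for every closed subvariety $V\subset X_1\times\dots\times X_r$ over $\C$, the set $\Ret(V)$ is a finite union of cosets of subgroups of $\Z^r$. If no $f_i$ is toric, one of the points $x_i$ may be arbitrary.
\end{thm}

Nothing is assumed on the dynamical degrees, on the dimension of $V$, or on the algebraic relations between the $x_i$. For instance, all the points may have coordinates in $k(t)$, and $V$ may depend on $t$.

Theorem \ref{thm:cosets} comes from a description of the relations themselves. For a set of indices $B$ write $X_B=\prod_{i\in B}X_i$. A subvariety of $X_E$ is \emph{special} if it is a product $\prod_BZ_B$ over a partition of $E$, where each $Z_B\subset X_B$ is either
\begin{enumerate}
\item a point, or
\item an irreducible surface that is finite over each $X_i$, $i\in B$, and invariant under $(f_i^{a_i})_{i\in B}$ for some nonzero integers $a_i$.
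\end{enumerate}

\begin{thm}\label{thm:structure}
Let the points $x_i$ be arbitrary. Let $E$ be the set of indices $i$ such that $f_i$ is not toric and $x_i\notin X_i(k)$, and let $R$ be its complement. Then every irreducible component of the Zariski closure of a subset of $\prod_i\OO_{f_i}(x_i)$ is a product $Z_E\times Z_R$, with $Z_E\subset X_E$ special and $Z_R\subset X_R$.
\end{thm}

For automorphisms that are not toric, this reduces the whole problem to points defined over $k$.

\subsection{Real points and integer points}
We can also treat algebraic points in the following situation.

\begin{thm}\label{thm:real}
Suppose that the $X_i$ and the $f_i$ are defined over $\overline\Q\cap\R$, and that the $\lambda(f_i)$ are powers of one integer. Let $x_i\in X_i(\R)$ be points whose forward and backward orbits are unbounded. Then every irreducible component of the Zariski closure of a subset of $\prod_i\OO_{f_i}(x_i)$ is special, and every $\Ret(V)$ is a finite union of cosets of subgroups of $\Z^r$.

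In particular, these conclusions hold for all points $x_i\in\Z^2$ when the $f_i$ are loxodromic automorphisms of $\A^2_\Z$ whose dynamical degrees are powers of one integer.
\end{thm}

As a consequence, one scalar equation between two orbits already forces a relation between the maps.

\begin{cor}\label{cor:plane}
Let $f,g$ be loxodromic automorphisms of $\A^2_k$ and let $x,y\in\C^2$ be non-periodic for $f$ and $g$ respectively. Assume one of the following.
\begin{enumerate}
\item One of the points $x,y$ is not in $k^2$.
\item $f,g\in\Aut(\A^2_\Z)$, $x,y\in\Z^2$, and $\lambda(f),\lambda(g)$ are multiplicatively dependent.
\end{enumerate}
If $P,Q$ are nonconstant polynomials and $P(f^n(x))=Q(g^m(y))$ for infinitely many $(n,m)\in\Z^2$, then $f^a$ and $g^b$ are conjugate in $\Aut(\A^2_\C)$ for some nonzero integers $a,b$.
\end{cor}

We do not settle the case of arbitrary algebraic points. In particular, our results do not contain the theorem of \cite{Abb24}, which holds for all points. The simplest case left open is the equation of Corollary \ref{cor:plane} for integer points and dynamical degrees $2$ and $3$.

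\begin{ex}
Theorem \ref{thm:cosets} fails if the maps are not loxodromic. Take two copies of $(x,y)\mapsto(x+y,y)$ and of the point $(0,t)$. The return set of $\{x_2y_1=x_1^2\}$ is $\{(n,n^2)\}$.

It also fails in characteristic $p$. Take the H\'enon maps $(y,y^p-x)$ and $(y,y^p+y-x)$, with the points $(2t,t^p)$ and $(2t,t^p+t)$. Let $\tau$ be the Frobenius and define $D_n$ by $D_n(s+s^{-1})=s^n+s^{-n}$. The first coordinates of the two orbits are $D_n(\tau)(t)$ and $D_m(\tau+1)(t)$. Their difference is $t$ exactly when $D_m(T+1)-D_n(T)=1$ in $\mathbf F_p[T]$, that is, when $|n|=|m|$ is a power of $p$.
\end{ex}

\subsection{Strategy of proof}
We regard the $x_i$ as points over a function field and argue by induction on the number of orbits. At a place $v$ where one of the points has a pole, some orbits escape to infinity and the others stay integral.

By Abboud's description of the dynamics at infinity \cite{Abb23}, a regular function along an escaping orbit is asymptotic to a monomial in B\"ottcher coordinates. These monomials run through a finitely generated multiplicative group. We therefore prove a statement about equations with coefficients in such a group, and the inductive step replaces the escaping orbits by their monomials. Two facts make this possible.

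First, different monomials stay different modulo the function field (Proposition \ref{prop:values}). This is proved with an auxiliary polynomial. The method goes back to Mahler. It was applied to B\"ottcher coordinates of polynomials in one variable by Becker and Bergweiler \cite{BB}, Nguyen \cite{Ngu} and Xie \cite{Xie}, and we adapt the last two papers to surfaces.

Second, the main term, which is nonzero by induction, is not so small that the error terms can cancel it (Lemma \ref{lem:contact}). This uses $p$-adic interpolation and a Noetherian argument, as in the work of Lesieutre and Litt \cite{LL}; compare also \cite{SeY}. It requires a place of residue characteristic zero, which is why algebraic points are harder. In Theorem \ref{thm:real} it is not needed, because a single monomial dominates.

We also need that invariant subvarieties of a product come from pairs of factors. This auxiliary fact, proved in \S\ref{sec:corr}, is modelled on a theorem of Medvedev and Scanlon in dimension one \cite{MS}.

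\section{Some preparations}

\subsection{Places and heights}\label{subsec:heights}
A \emph{function field} is a finitely generated extension $K$ of $k$. It is countable, and we view it inside $\C$ when convenient. A \emph{place} $v$ of $K$ is the order of vanishing along a prime divisor of a normal projective model of $K$ over $k$. Then $K_v\simeq\kappa((t))$ for a countable field $\kappa\supset k$. Up to a positive factor, a place extends to a place of any finitely generated extension of $K$.

We call $(K,v)$ a \emph{global pair} if $K$ is a function field with a place $v$, or a number field with an archimedean absolute value $v$. In both cases $v$ belongs to a family of absolute values that satisfies the product formula. The associated Weil height $h$ on $K^N$ satisfies
\begin{equation}\label{eq:liouville}
 h(P(z))\leq\deg(P)\,h(z)+O_P(1),\qquad \log|a|_v\geq-C_v\,h(a)
\end{equation}
for every polynomial $P$ over $K$ and every $a\in K^\times$. If $\varphi$ is a rational function on an affine variety, then $h(\varphi(z))=O(h(z)+1)$ wherever $\varphi$ is regular.

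Let $f$ be an automorphism of an affine variety $X$ over $K$ and let $x\in X(K)$. We say that $x$ \emph{escapes} at $v$ if its forward and backward orbits are both unbounded in $X(K_v)$. For $v$ non-archimedean, we say that $x$ has \emph{good reduction} at $v$ if there is a closed embedding $X\subset\A^N$ in which $x$ is $v$-integral and $f,f^{-1}$ are given by polynomial maps $F,G$ with $v$-integral coefficients. In that case
\begin{equation}\label{eq:extend}
 (z,w)\longmapsto\bigl(w+F(z),\ z-G(w+F(z))\bigr)
\end{equation}
is an automorphism of $\A^{2N}$ over the valuation ring, and it restricts to $f$ on $X\times\{0\}$.

\subsection{Multiplicative groups}
We use the following results of Laurent \cite{Lau} and of Evertse, Schlickewei and Schmidt \cite{ESS}.

\begin{thm}\label{thm:laurent}
\leavevmode
\begin{enumerate}
\item A closed subvariety of $\G_m^N$ meets a finitely generated subgroup $G\subset\G_m^N(\C)$ in a finite union of cosets of subgroups of $G$.
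\item Let $\Gamma\subset\C^\times$ be finitely generated and let $c_1,\dots,c_q\in\C^\times$. Up to scaling, the equation $\sum c_a\gamma_a=0$ has finitely many solutions in $\Gamma^q$ with no vanishing proper subsum.
\end{enumerate}
\end{thm}

Let $K$ be a function field. Sequences $\gamma_1(\nu),\dots,\gamma_q(\nu)$ in $K^\times$, indexed by $\nu\in\N$, are \emph{separated} if they lie in a finitely generated subgroup and, for $a\neq b$, the class of $\gamma_a(\nu)/\gamma_b(\nu)$ in $K^\times/k^\times$ takes each value only finitely many times. The next lemma is a standard form of the unit theorem for function fields.

\begin{lemme}\label{lem:units}
Let $\gamma_1,\dots,\gamma_q$ be separated and let $W\subset K$ be a $k$-vector space of finite dimension. For $\nu$ large, the equation $\sum_ae_a\gamma_a(\nu)=0$ has no nonzero solution $(e_a)\in W^q$.
\end{lemme}
\begin{proof}
We use induction on $q$, for all $W$ at once. The case $q=1$ is clear. Suppose that there are nonzero solutions for infinitely many $\nu$. By induction all the $e_a$ are nonzero when $\nu$ is large.

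Let $\partial$ belong to a fixed basis of the derivations of $K/k$. The logarithmic derivatives $\partial\gamma_a/\gamma_a$ stay in a $k$-vector space of finite dimension, hence so do the elements $e_a'=\partial e_a+e_a\,\partial\gamma_a/\gamma_a$. Differentiating the equation and eliminating $\gamma_1$ gives
\[
 \sum_{a\geq2}(e_1e_a'-e_ae_1')\gamma_a=0 .
\]
By induction $e_1e_2'=e_2e_1'$ for $\nu$ large. As this holds for every $\partial$, we get $e_2\gamma_2/e_1\gamma_1\in k^\times$. So $\gamma_2/\gamma_1$ has bounded height. Its divisor is supported on a fixed finite set of prime divisors, so it takes finitely many values modulo $k^\times$. This contradicts separation.
\end{proof}

\subsection{Technical lemmas}

\begin{lemme}\label{lem:contact}
Let $\kappa$ be a countable field of characteristic zero and let $G$ be a finitely generated commutative group of automorphisms of $\A^N$ over $\kappa[[t]]$. Let $y\in\kappa[[t]]^N$ and let $F$ be a polynomial over $\kappa((t))$. There is a constant $C$ such that, for every $g\in G$,
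\[
 F(g(y))=0\quad\text{or}\quad\ord_tF(g(y))\leq C .
\]
\end{lemme}
\begin{proof}
We may assume that $F$ has coefficients in $\kappa[[t]]$. Let $g_1,\dots,g_m$ generate $G$ as a monoid, and denote reduction modulo $t$ by a bar. By \cite{Cas} there are an odd prime $\ell$ and an embedding in $\Q_\ell$ of the field generated by the coefficients of the $\bar g_i$ and of $\bar y$, for which these coefficients lie in $\Z_\ell$. Extend it to an embedding $\kappa\subset\C_\ell$.

Choose $a\geq1$ such that every $\bar g_i^{\,a}$ acts trivially on the finite set $(\Z/\ell^2\Z)^N$. After replacing $y$ by each of finitely many points of its orbit, it is enough to treat the elements $g=g_1^{an_1}\cdots g_m^{an_m}$ with $n\in\N^m$. Put $c=\bar y$. The choice of $a$ gives $\bar g_i^{\,a}(c)\equiv c \bmod\ell^2$ and $D\bar g_i^{\,a}(c)\equiv\mathrm{id}\bmod\ell$.

Fix $M\geq1$, put $t=\ell^es$, and let $\mathcal R=\OO_{\C_\ell}[s]/(s^M)$. For $e$ large, the coefficients of $g_i^a-\bar g_i^{\,a}$ and of $y-c$, taken modulo $s^M$, lie in $\ell^2\mathcal R$. Then
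\[
 h_i(z)=\ell^{-1}\bigl(g_i^a(c+\ell z)-c\bigr)
\]
is a polynomial self-map of $\mathcal R^N=\OO_{\C_\ell}^{NM}$ that is congruent to the identity modulo $\ell$, coefficient by coefficient. Poonen's theorem \cite{Poo} states that the iterates $h_i^n(z)$ of such a map are given by power series in $(z,n)$ whose coefficients are integral and tend to $0$. We compose these series. Since $M$ is arbitrary, we obtain
\[
 F(g_1^{an_1}\cdots g_m^{an_m}(y))=\sum_{j\geq0}F_j(n)\,t^j,
\]
where each $F_j$ lies in the Tate algebra $\C_\ell\langle n_1,\dots,n_m\rangle$. This algebra is Noetherian, so the ideal of all the $F_j$ is generated by $F_0,\dots,F_C$ for some $C$. If these vanish at $n$, then all the $F_j$ do.
\end{proof}

\begin{lemme}\label{lem:algebraisation}
Let $(K,v)$ be a global pair and let $F\in K[[z_1,\dots,z_N]]$ be nonzero and convergent near $0$ for $v$. Let $\Lambda>1$ and $c>0$, and let $z(l)\in K^N$ satisfy
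\[
 h(z(l))=O(\Lambda^l),\qquad\log\|z(l)\|_v\leq-c\Lambda^l,\qquad F(z(l))=0
\]
for $l$ large. Then some nonzero polynomial over $K$ vanishes at $z(l)$ for all large $l$.
\end{lemme}
\begin{proof}
Let $\m$ be the maximal ideal of $K[[z]]$. The dimension of $K[[z]]/(F,\m^T)$ is $O(T^{N-1})$, while the polynomials of degree at most $D$ form a space of dimension at least $D^N/N!$. So for every integer $M$ there are $D\geq1$, a nonzero polynomial $P$ of degree at most $D$, and a polynomial $Q$ with $P-FQ\in\m^{MD}$. This series converges near $0$, hence
\[
 \log|P(z(l))|_v\leq-cMD\Lambda^l+O(1)\qquad(l\to\infty).
\]
If $P(z(l))\neq0$, then \eqref{eq:liouville} gives $\log|P(z(l))|_v\geq-CD\Lambda^l-O(1)$, with $C$ independent of $M$ and $D$. It suffices to take $M>C/c$.
\end{proof}

\section{Dynamics at infinity}\label{sec:infinity}

\subsection{The attracting point}
In this section $f$ is a loxodromic automorphism of a normal affine surface $X$ in characteristic zero, $\lambda=\lambda(f)$, and $X$ is not isomorphic to $\G_m^2$ over an algebraic closure.

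\begin{thm}[{\cite[Theorems D and 14.4]{Abb23}; see \cite[\S3.4]{Abb24}}]\label{thm:abboud}
Over an algebraically closed field, $X$ is rational. It has a projective completion $\overline X$, smooth along $\partial X=\overline X\setminus X$, with two distinct points $p_+,p_-\in\partial X$ such that the following holds.
\begin{enumerate}
\item The map $f$ is regular at $p_+$ and fixes it. Every large iterate of $f$ contracts $\partial X$ to $p_+$.
\item There are local coordinates $z=(z_1,z_2)$ at $p_+$ and $\rho\in\{1,2\}$ such that $z_1\cdots z_\rho=0$ is a local equation of $\partial X$, the function $z_1$ divides $z_2\circ f$, and
\[
 z_i\circ f=\varepsilon_i\prod_{j=1}^\rho z_j^{A_{ij}}\qquad(1\leq i\leq\rho).
\]
Here the $\varepsilon_i$ are units, and $A$ is a matrix of positive integers with spectral radius $\lambda$.
\item If $\rho=2$, then $\det A=\pm1$ and $\lambda$ is irrational.
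\end{enumerate}
The same holds for $f^{-1}$ at $p_-$.
\end{thm}

The condition on $\det A$ holds because, for $\rho=2$, the map $f$ is monomial in analytic coordinates and injective outside $\partial X$. Statement (2) is unchanged if we replace $z$ by other coordinates adapted to $\partial X$, so we take $z_1,z_2$ to be rational functions. We let $K$ be a field over which all these data are defined, and write $\m$ for the maximal ideal at $p_+$. By (2),
\begin{equation}\label{eq:super}
 f^*\m\subset(z_1),\qquad(f^2)^*\m\subset\m^2 .
\end{equation}
For $N$ large, an indeterminacy point of $f^N$ is the image of a curve of $\partial X$ contracted by $f^{-N}$, so it equals $p_-$. Thus $f^N$ is regular on $\partial X\setminus\{p_-\}$ and maps this set to $p_+$.

\begin{lemme}\label{lem:escape}
Let $L$ be a complete valued field containing $K$. If the forward orbit of $x\in X(L)$ is unbounded, then $f^n(x)\to p_+$.
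\end{lemme}
\begin{proof}
We follow \cite[\S3.4]{Abb24}, working in the analytification of $\overline X_L$, in the sense of Berkovich when $L$ is non-archimedean. This space is compact, so the orbit has a cluster point $q$ on the boundary. By \eqref{eq:super}, the maps $f^{\pm n}$ converge uniformly to $p_\pm$ on a neighbourhood of $p_\pm$. If $q=p_-$, then $x=f^{-n}(f^n(x))$ is arbitrarily close to $p_-$, which is absurd. So $f^N$ is continuous at $q$ and sends it to $p_+$. The orbit therefore enters the basin of $p_+$.
\end{proof}

\begin{lemme}\label{lem:curves}
\leavevmode
\begin{enumerate}
\item Let $\kappa$ be a field containing $K$ and let $x\in X(\kappa((t)))\setminus X(\kappa[[t]])$. Then $f^n(x)\to p_+$ for the $t$-adic topology.
\item Let $C\subset X_\C$ be a curve. For $n$ large, the closure of $f^n(C)$ meets $\partial X$ only at $p_+$.
\item The degrees of the curves $f^n(C)$, $n\geq0$, are unbounded. This also holds for a loxodromic automorphism of $\G_m^2$.
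\end{enumerate}
\end{lemme}
\begin{proof}
No $f^n(x)$ lies in $X(\kappa[[t]])$, so each of them specialises to a point of $\partial X$. Suppose that they all specialise to $p_-$ for $n\geq0$. Then \eqref{eq:super}, applied to $f^{-1}$, shows that the local coordinates of $x=f^{-2n}(f^{2n}(x))$ are divisible by $t^{2^n}$ for every $n$. This gives $x=p_-$, which is absurd. So some $f^n(x)$ specialises to another point, and $f^{n+N}(x)$ specialises to $p_+$. Now (1) follows from \eqref{eq:super}.

To get (2) and (3), apply (1) to the finitely many branches of $C$ at infinity. The order of the pole of a coordinate along a branch of $f^n(C)$ is at most $\deg f^n(C)$. On $\G_m^2$, the orders of the two coordinates along a branch form a nonzero vector of $\Z^2$. Its forward orbit under a hyperbolic matrix of $\mathrm{GL}_2(\Z)$ is unbounded, because the eigenlines are irrational.
\end{proof}

\subsection{B\"ottcher coordinates}
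For $u=(u_1,\dots,u_\rho)$ and a row vector $m\in\Z^\rho$ we write $u^m=\prod u_j^{m_j}$. We write $u^A$ for the tuple of monomials given by the rows of $A$.

\begin{lemme}\label{lem:bottcher}
After a finite extension of $K$ and a rescaling of $z$, there are series $\eta_i\in K[[z_1,z_2]]$ with constant term $1$, convergent near $0$ for every absolute value of $K$, such that the functions $u_i=z_i\eta_i$, $1\leq i\leq\rho$, satisfy $u\circ f=u^A$.
\end{lemme}
\begin{proof}
Since $\det(A-\mathrm{id})\neq0$, a rescaling gives $\varepsilon_i(p_+)=1$. Define the column vector
\[
 \log\eta=\sum_{n\geq0}A^{-n-1}(\log\varepsilon)\circ f^n .
\]
By \eqref{eq:super} this converges formally. On a small bidisc we have $\|z\circ f^{2n}\|\leq2^{-2^n}$, whereas $\|A^{-n}\|$ grows at most exponentially, so it also converges analytically. Finally $\log\varepsilon+(\log\eta)\circ f=A\log\eta$, which is the required identity.
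\end{proof}

We call $u$ the \emph{B\"ottcher coordinates} of $f$. Suppose that $x\in X(K)$ and that $f^n(x)\to p_+$ for some absolute value. For $n\geq n_0$, with $n_0$ large,
\begin{equation}\label{eq:orbit}
 u(f^n(x))=u(f^{n_0}(x))^{A^{n-n_0}} .
\end{equation}
As $A$ has positive entries, $-\log|u_i(f^n(x))|$ is comparable to $\lambda^n$. With \eqref{eq:super} this gives, for some $c>0$ and all large $n$,
\begin{equation}\label{eq:speed}
 \log\|z(f^n(x))\|\leq-c\lambda^n .
\end{equation}
Near $p_+$ the affine coordinates of $X$ have poles only along $\partial X$, so we also get $\log\|f^n(x)\|=O(\lambda^n)$.

Now let $(K,v)$ be a global pair and let $x\in X(K)$ be any point. It has good reduction for all but finitely many absolute values of the family. For each of the others, its forward orbit is bounded or converges to $p_+$. Hence
\begin{equation}\label{eq:height}
 h(f^n(x))=O(\lambda^n)\qquad(n\geq0).
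\end{equation}

\begin{lemme}\label{lem:basis}
Every finite-dimensional subspace of $K[X]$ has a basis $e_1,\dots,e_d$ such that, for all large $j$,
\[
 e_b\circ f^j\in u^{m_b}(1+\m)\qquad(1\leq b\leq d),
\]
with pairwise distinct exponents $m_b\in\Z^\rho$ depending on $j$.
\end{lemme}
\begin{proof}
Let $e\in K[X]$ be nonzero. By Lemma \ref{lem:curves}(2) for $f^{-1}$, the closure of the zero set of $e\circ f^j$ in $X$ misses $p_+$ for $j$ large. So $e\circ f^j$ is $u^m$ times a unit for some $m\in\Z^\rho$. Replacing $j$ by $j+1$ replaces $m$ by $mA$ and does not change the value of the unit at $p_+$.

Let $\omega$ be a positive column vector with $A\omega=\lambda\omega$. Then $w(e)=\lambda^{-j}m\omega$ does not depend on $j$. Up to the factor $\lambda^{-j}$, it is the monomial valuation of $e\circ f^j$ with weights $\omega$. So $w$ is a valuation on $K[X]$.

The entries of $\omega$ are linearly independent over $\Q$. Hence $w(e)=w(e')$ implies that $e$ and $e'$ have the same exponent $m$. Then $(e-ce')\circ f^j\in u^m\m$ for some $c\in K$, and \eqref{eq:super} gives $w(e-ce')>w(e)$. Thus the filtration of our subspace by $w$ has graded pieces of dimension one. Take an adapted basis and rescale it.
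\end{proof}

\section{Invariant correspondences}\label{sec:corr}

In this section we work over $\C$. A \emph{cover} of a normal affine surface $X$ is a finite surjective morphism $Y\to X$, with $Y$ normal and irreducible, that is \'etale over the smooth locus of $X$. The fundamental group of the smooth locus is finitely generated, so there are finitely many covers of each degree. Hence every automorphism of $X$ has an iterate that lifts to a given cover. The lift has the same dynamical degree as that iterate.

Let $f_1,f_2$ be loxodromic automorphisms of $X_1,X_2$; here the torus is allowed. A \emph{bounded correspondence} is an irreducible closed subvariety $C\subsetneq X_1\times X_2$ that dominates both factors and for which the subvarieties $C_n=(f_1,f_2)^n(C)$, $n\in\Z$, have bounded degree.

\begin{lemme}\label{lem:cover}
A bounded correspondence $C$ is a surface, and its normalisation is a cover of both $X_1$ and $X_2$. If $X_2=\G_m^2$, then $f_1$ is toric.
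\end{lemme}
\begin{proof}
No fibre of $C\to X_1$ has a component of dimension one. Indeed, if $D\subset X_2$ were such a component, then $f_2^n(D)$ would be a component of a fibre of $C_n$. By B\'ezout's theorem its degree would be bounded, contrary to Lemma \ref{lem:curves}(3). It follows that $\dim C=2$ and that $C\to X_1$ is quasi-finite.

By Zariski's main theorem, the normalisation $\widetilde C$ is an open subset of a normal surface $Y$ that is finite over $X_1$. Since $\widetilde C$ is affine, $Y\setminus\widetilde C$ has pure codimension one. By purity, so does the branch locus of $Y$ over the smooth locus of $X_1$. Let $D\subset X_1$ be the union of the image of the first set and the closure of the second. It is a curve or it is empty.

The $C_n$ belong to a bounded family. By Noetherian induction on its parameter space, each $C_n\to X_1$ is finite and \'etale outside a curve of degree bounded independently of $n$. That curve contains $f_1^n(D)$. So $D$ is empty by Lemma \ref{lem:curves}(3), and $\widetilde C$ is a cover of $X_1$. The same argument applies to $X_2$.

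If $X_2=\G_m^2$, then $\widetilde C\simeq\G_m^2$, and an iterate of $f_1$ lifts to it.
\end{proof}

\begin{lemme}\label{lem:countable}
If $f_1$ is not toric, there are only countably many bounded correspondences.
\end{lemme}
\begin{proof}
By Lemma \ref{lem:cover}, a bounded correspondence is the image of the graph of an isomorphism $\varphi:Y_1\to Y_2$ between covers of $X_1$ and $X_2$. There are countably many pairs of covers, so we fix one. Choose $N\geq1$ and lifts $g_i\in\Aut(Y_i)$ of $f_i^N$. The graph of $g_2^n\varphi g_1^{-n}$ is a component of the preimage of $C_{Nn}$, so it has bounded degree.

If $\varphi'$ is a second such isomorphism and $\psi=\varphi^{-1}\varphi'$, then the maps $g_1^n\psi g_1^{-n}$, $n\in\Z$, have bounded degree. In the Picard--Manin hyperbolic space \cite{Can}, this means that $\psi$ moves every point of the axis of $g_1$ by a bounded distance. So $\psi$ fixes both ends of that axis.

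The surface $Y_1$ is rational. By \cite[Theorem 7.1 and Lemma 7.3]{Ure} (see \cite[\S3.1]{Abb24}), the group of birational maps fixing these ends contains $\langle g_1\rangle$ with finite index, unless $g_1$ is birationally conjugate to an automorphism of $\G_m^2$. In the latter case, the graph of the conjugacy gives a bounded correspondence for $f_1^N$ in $X_1\times\G_m^2$, and $f_1$ is toric by Lemma \ref{lem:cover}. So there are countably many $\psi$.
\end{proof}

\begin{prop}\label{prop:pairs}
Let $f_1,\dots,f_s$ be loxodromic and not toric. Let $Z\subsetneq X_1\times\dots\times X_s$ be irreducible, closed and invariant under $(f_1,\dots,f_s)$, and suppose that it dominates each factor. Then, for some $i\neq j$, the closure of its image in $X_i\times X_j$ is a surface that is finite over $X_i$ and $X_j$.
\end{prop}
\begin{proof}
After forgetting some factors, we may assume that $Z$ dominates every product of $s-1$ factors. We have $s\geq2$. Let $T=X_3\times\dots\times X_s$, which is a point if $s=2$.

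For $w$ in a dense open subset of $T$, every component $C$ of the fibre $Z_w\subset X_1\times X_2$ has dimension $\dim Z-\dim T<4$ and dominates $X_1$ and $X_2$. Each $C_n$ is a component of another fibre of $Z$, so $C$ is a bounded correspondence. There are countably many of these, and $\C$ is uncountable. So one such $C$ is a component of $Z_w$ for a Zariski dense set of $w$. Then $C\times T\subset Z$, with equality by dimension. We conclude with Lemma \ref{lem:cover}.
\end{proof}

\section{Transcendence of B\"ottcher monomials}

\begin{lemme}\label{lem:transcendental}
If $f$ is not toric and $m\in\Z^\rho$ is nonzero, then $u^m$ is transcendental over $\C(X)$.
\end{lemme}
\begin{proof}
Suppose that $u^m$ is algebraic.

If $\rho=1$, then $P(z_1,z_2,u)=0$ for an irreducible polynomial $P$. Since $u$ is not constant, none of the polynomials $P(\cdot,\cdot,c)$, $c\in\C$, is zero. Take $c\neq0$ small and let $C$ be the Zariski closure of a small disc $\{u=c\}$ near $p_+$. It is an irreducible curve. As $u\circ f^n=u^{\lambda^n}$, the function $P(z_1,z_2,c^{\lambda^n})$ vanishes on $f^n(C)$. So $\deg f^n(C)$ is bounded, contrary to Lemma \ref{lem:curves}(3).

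If $\rho=2$, then $u^{mA}=u^m\circ f$ is algebraic too. The vectors $m$ and $mA$ are independent because the eigenvalues of $A$ are irrational. So $u_1$ and $u_2$ are algebraic, and the Zariski closure of the graph of $u$ is an irreducible surface in $X\times\G_m^2$. It dominates both factors, and it is invariant under the product of $f$ and the monomial map $A$. By Lemma \ref{lem:cover}, $f$ is toric.
\end{proof}

When several automorphisms $f_i$ are involved, we write $\lambda_i,\rho_i,A_i$ for their invariants and $\mathbf u_i$ for their tuples of B\"ottcher coordinates.

\begin{prop}\label{prop:values}
Let $(K,v)$ be a global pair. For $i\in B$, let $f_i$ be a loxodromic automorphism that is not toric, with the data of \S\ref{sec:infinity} defined over $K$. Let $q_i\in X_i(K)$ have unbounded forward orbit at $v$. Let $a_i\geq1$ be integers such that $\Lambda=\lambda_i^{a_i}$ does not depend on $i$, and put $g=(f_i^{a_i})_{i\in B}$. Assume that the forward $g$-orbit of $q=(q_i)$ is Zariski dense in $X_B$.

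If a monomial $\chi=\prod_{i\in B}\mathbf u_i^{m_i}$ satisfies $\chi(g^l(q))\in K$ for all large $l$, then all the $m_i$ are zero.
\end{prop}
\begin{proof}
Let $z$ be the tuple of all the local coordinates at the attracting points, and put $z(l)=z(g^l(q))$. By \eqref{eq:speed} and \eqref{eq:height},
\[
 h(z(l))=O(\Lambda^l),\qquad\log\|z(l)\|_v\leq-c\Lambda^l .
\]
The characteristic polynomial of each $A_i^{a_i}$ is the minimal polynomial of $\Lambda$. So the sequence $\chi(g^l(q))$ satisfies the multiplicative linear recurrence given by this polynomial, and its height is $O(\Lambda^l)$.

Write $\chi=z^\mu\eta(z)$, where $z^\mu$ is a Laurent monomial and $\eta\in K[[z]]$ has constant term $1$. Then $y(l)=\eta(z(l))-1$ lies in $K$, has height $O(\Lambda^l)$, and satisfies $|y(l)|_v=O(\|z(l)\|_v)$. Apply Lemma \ref{lem:algebraisation} to the points $(z(l),y(l))$ and the series $y+1-\eta(z)$. We get a nonzero polynomial $P$ such that the series $P(z,\eta(z)-1)$ vanishes at $z(l)$ for all large $l$.

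If this series were nonzero, Lemma \ref{lem:algebraisation} would contradict the density of the orbit. So it is zero, and $\eta$ is an algebraic power series.

The restriction of an algebraic power series to a coordinate subspace is algebraic. The series $\eta$ is a product of series in separate variables, one for each $i$, all with constant term $1$. So each factor is algebraic, and so is each $\mathbf u_i^{m_i}$. Lemma \ref{lem:transcendental} gives $m_i=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

We prove a more general statement, in which the maps need not be defined over $k$. Let $K$ be a function field. We consider the following condition on a finite family $(X_i,f_i,x_i)_{i\in E}$ defined over $K$.
\begin{itemize}
\item[(H)] Each $f_i$ is loxodromic and not toric. For every $i\in E$ there is a place of $K$ at which $x_i$ escapes, and at which every $x_j$, $j\in E$, escapes or has good reduction.
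\end{itemize}
This condition passes to subfamilies, to finitely generated extensions of $K$, and to nonzero iterates.

\begin{thm}\label{thm:general}
Let $(X_i,f_i,x_i)$, $i\in E\sqcup R$, be defined over $K$. Suppose that the family indexed by $E$ satisfies {\rm(H)}, and that for each $i\in R$ either $f_i$ is toric or $(X_i,f_i,x_i)$ is defined over $k$. Then the conclusion of Theorem \ref{thm:structure} holds.
\end{thm}

Theorem \ref{thm:structure} follows. Indeed, let $K$ be generated over $k$ by the coordinates of the points. For $i\in E$, some coordinate of $x_i$ is not in $k$, so it has a pole at some place $v$. By Lemma \ref{lem:curves}(1), every $x_j$, $j\in E$, that is not $v$-integral escapes at $v$. The others have good reduction, since the maps are defined over $k$.

Condition (H) also holds for loxodromic automorphisms of $\A^2$ over $k[t]$ and points of $k[t]^2$ whose degrees are unbounded along both half-orbits. There one uses the place $t=\infty$.

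\subsection{Free sequences}
Let $S$ be a set of indices and let $n(\nu)\in\N^S$ be a sequence with $n_i(\nu)\to+\infty$ for each $i$. We put
\[
 \xi(\nu)=\bigl(f_i^{n_i(\nu)}(x_i)\bigr)_{i\in S},
\]
and a subscript $B$ denotes projection to the factors in $B$. We say that $n(\nu)$ is \emph{free} if the following holds for all nonempty $B\subset S$, $a\in\Z_{>0}^B$ and $b\in\Z^B$: if $n_B(\nu)\in b+\N a$ for infinitely many $\nu$, then the points $(f_i^{b_i+la_i}(x_i))_{i\in B}$, $l\geq0$, are Zariski dense in $X_B$. Freeness passes to subsequences and to subsets of $S$.

We shall use it in the following way. Suppose that the ratios $\lambda_i^{n_i(\nu)}/\lambda_j^{n_j(\nu)}$, for $i,j\in B$, do not depend on $\nu$. Then the integer vectors $n_B(\nu)$ lie on a real line of direction $(1/\log\lambda_i)_i$. So there are $a\in\Z_{>0}^B$ and $b\in\Z^B$ such that
\begin{equation}\label{eq:line}
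 n_B(\nu)\in b+\N a\ \text{ for all }\nu,\qquad\lambda_i^{a_i}\text{ is independent of }i\in B .
\end{equation}
Freeness then provides the density hypothesis of Proposition \ref{prop:values}.

The next proposition is the main step.

\begin{prop}\label{prop:main}
Let $(X_i,f_i,x_i)_{i\in S}$ satisfy {\rm(H)} over a function field $K$, and let $n(\nu)$ be free. Let $y(\nu)\in k^N$ be a sequence contained in one orbit of a finitely generated commutative subgroup of $\Aut(\A_k^N)$. Let $\gamma_1,\dots,\gamma_q$ be separated sequences in $K^\times$, and let $P_1,\dots,P_q\in K[\A^N\times X_S]$.

Assume that, for each $\nu$, the functions $P_\alpha(y(\nu),\cdot)$ on $X_S$ are not all zero. Then, for all large $\nu$,
\begin{equation}\label{eq:sum}
 \sum_{\alpha=1}^q\gamma_\alpha(\nu)\,P_\alpha(y(\nu),\xi(\nu))\neq0 .
\end{equation}
\end{prop}
\begin{proof}
We use induction on $|S|$, for all function fields at once. If $S$ is empty, the values $P_\alpha(y(\nu))$ lie in a $k$-vector space of finite dimension, and Lemma \ref{lem:units} applies.

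Let $S$ be nonempty, and suppose that the sum vanishes for infinitely many $\nu$. We may pass to subsequences, so we assume that it always vanishes. We extend $K$ so that the data of \S\ref{sec:infinity} are defined over it. We may assume that each $n_i(\nu)$ has constant parity. After replacing $f_i$ by $f_i^2$, and $x_i$ by $f_i(x_i)$ if needed, we then have $\det A_i=1$ whenever $\rho_i=2$.

Choose a place $v$ as in (H). Let $I\neq\emptyset$ be the set of $i\in S$ such that $x_i$ escapes at $v$. The points indexed by $J=S\setminus I$ have good reduction at $v$. Write $K_v=\kappa((t))$.

\smallskip
\emph{Step 1: leading monomials.} For $i\in I$, apply Lemma \ref{lem:basis} to a large enough subspace of $K[X_i]$, with one value of $j$ for all $i$. Let $e_\beta\in K[X_I]$ be the products of the basis elements. Then
\[
 P_\alpha=\sum_\beta e_\beta\,Q_{\alpha\beta},\qquad Q_{\alpha\beta}\in K[\A^N\times X_J].
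\]
By Lemmas \ref{lem:escape} and \ref{lem:basis}, for $\nu$ large,
\begin{equation}\label{eq:leading}
 e_\beta(\xi_I(\nu))=\varphi_\beta(\nu)\,(1+o(1)),\qquad
 \varphi_\beta(\nu)=\prod_{i\in I}\mathbf u_i^{m_{\beta,i}}\bigl(f_i^{n_i(\nu)-j}(x_i)\bigr).
\end{equation}
Here $o(1)$ tends to $0$ in $K_v$, and the tuples $(m_{\beta,i})_{i\in I}$ are pairwise distinct. By \eqref{eq:orbit}, the sequences $\delta_{\alpha\beta}=\gamma_\alpha\varphi_\beta$ lie in a finitely generated subgroup $\Gamma'\subset K_v^\times$. Let $K'=K(\Gamma')$. It is again a function field.

\smallskip
\emph{Step 2: the sequences $\delta_{\alpha\beta}$ are separated in $K'$.} Otherwise, along a subsequence, some ratio $\delta_{\alpha\beta}/\delta_{\alpha'\beta'}$ with $(\alpha,\beta)\neq(\alpha',\beta')$ is constant modulo $k^\times$. The $\gamma_\alpha$ are separated, so $\beta\neq\beta'$. They lie in $K^\times$, so $\varphi_\beta/\varphi_{\beta'}$ is constant modulo $K^\times$.

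Put $m_i=m_{\beta,i}-m_{\beta',i}$ and $I'=\{i\in I:m_i\neq0\}$, which is nonempty. For $n$ large, let $w_i(n)$ be the class of $\mathbf u_i^{m_i}(f_i^{n-j}(x_i))$ in the real vector space $(K_v^\times/K^\times)\otimes_\Z\R$. By \eqref{eq:orbit},
\[
 w_i(n)=\lambda_i^nw_i^++\lambda_i^{-n}w_i^-
\]
for fixed vectors $w_i^\pm$, with $w_i^-=0$ if $\rho_i=1$. The sum $\sum_{i\in I'}w_i(n_i(\nu))$ is a constant $w_0$.

Pass to a subsequence along which each ratio $\lambda_i^{n_i(\nu)}/\lambda_{i'}^{n_{i'}(\nu)}$ is constant or injective. Constant ratios define a partition of $I'$. For each class $B$, pick $i_B\in B$ and let $L_B(\nu)=\lambda_{i_B}^{n_{i_B}(\nu)}$. Collecting terms gives
\[
 \sum_B\bigl(L_B(\nu)\,w_B^++L_B(\nu)^{-1}w_B^-\bigr)=w_0
\]
with fixed vectors $w_B^\pm$. The ratio of any two of the sequences $1$, $L_B$, $L_B^{-1}$ takes each value finitely many times. Applying linear forms and Theorem \ref{thm:laurent}(2), we find that all the $w_B^\pm$ vanish.

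Fix a class $B$ and take $a,b$ as in \eqref{eq:line}. The vanishing of $w_B^\pm$ gives $\sum_{i\in B}w_i(b_i+la_i)=0$ for all large $l$. Put
\[
 g=(f_i^{a_i})_{i\in B},\qquad x'=(f_i^{b_i-j}(x_i))_{i\in B},\qquad\chi=\prod_{i\in B}\mathbf u_i^{m_i}.
\]
The classes of the $\chi(g^l(x'))$ are then torsion elements of a finitely generated subgroup of $K_v^\times/K^\times$. So $\chi^M(g^l(x'))\in K$ for some $M\geq1$ and all large $l$. By freeness, the forward $g$-orbit of $x'$ is Zariski dense in $X_B$. This contradicts Proposition \ref{prop:values}.

\smallskip
\emph{Step 3: the main term.} We may assume that the set of pairs $(\alpha,\beta)$ with $Q_{\alpha\beta}(y(\nu),\cdot)\neq0$ does not depend on $\nu$. It is nonempty, and we discard the other pairs. Let $\mu(\nu)=\min\ord_t\delta_{\alpha\beta}(\nu)$. We may also assume that each difference $\ord_t\delta_{\alpha\beta}(\nu)-\mu(\nu)$ either is a constant $c_{\alpha\beta}$ or tends to $+\infty$. Let $\mathcal L\neq\emptyset$ be the set of pairs of the first kind, and put
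\[
 \Sigma(\nu)=\sum_{(\alpha,\beta)\in\mathcal L}\delta_{\alpha\beta}(\nu)\,Q_{\alpha\beta}(y(\nu),\xi_J(\nu)).
\]
The values $Q_{\alpha\beta}(y(\nu),\xi_J(\nu))$ are bounded in $K_v$. Since the sum \eqref{eq:sum} vanishes, \eqref{eq:leading} gives
\begin{equation}\label{eq:small}
 \ord_t\Sigma(\nu)-\mu(\nu)\longrightarrow+\infty .
\end{equation}

By Step 2, the induction hypothesis applies over $K'$ to the family indexed by $J$. It gives $\Sigma(\nu)\neq0$ for $\nu$ large.

For $\delta\in\Gamma'$ let $\delta^\circ=t^{-\ord_t\delta}\delta$. These elements form a finitely generated subgroup $U\subset\kappa[[t]]^\times$. Now $t^{-\mu(\nu)}\Sigma(\nu)$ is the value of the fixed polynomial
\[
 \sum_{(\alpha,\beta)\in\mathcal L}t^{c_{\alpha\beta}}\,s_{\alpha\beta}\,Q_{\alpha\beta}(y,\xi_J)
\]
at $s_{\alpha\beta}=\delta_{\alpha\beta}(\nu)^\circ$, $y=y(\nu)$, $\xi_J=\xi_J(\nu)$. These points lie in one integral orbit of a finitely generated commutative group of automorphisms of an affine space over $\kappa[[t]]$. Namely, $U$ acts by multiplication on each $s_{\alpha\beta}$, the given group acts on $y$, and each $f_i$, $i\in J$, acts through its extension \eqref{eq:extend}. By Lemma \ref{lem:contact}, $\ord_t\Sigma(\nu)-\mu(\nu)$ is bounded for $\nu$ large. This contradicts \eqref{eq:small}.
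\end{proof}

\subsection{Reduction to a free sequence}
A sequence in an irreducible variety is \emph{generic} if all its subsequences are Zariski dense. For a subvariety $Z$ of a product, $Z_B$ denotes the closure of its image in $X_B$.

\begin{lemme}\label{lem:reduction}
For $i\in E$, let $f_i$ be loxodromic and not toric, let $x_i$ be non-periodic, and let $n_i(\nu)\to+\infty$. Suppose that $\xi(\nu)$ is generic in an irreducible subvariety $Z\subset X_E$. Then there is $S\subset E$ such that
\begin{enumerate}
\item $n_S(\nu)$ is free;
\item if $Z_S=X_S$, then $Z$ is special of dimension $2|S|$.
\end{enumerate}
\end{lemme}
\begin{proof}
Call two distinct indices $i,j$ \emph{related} if $Z_{\{i,j\}}$ lies in a surface $C_{ij}$ that is finite over both factors and invariant under $(f_i^a,f_j^b)$ for some $a,b\geq1$. Let $S$ be a maximal set of pairwise unrelated indices.

Suppose that $n_S(\nu)$ is not free, and let $B,a,b$ witness this. The map $g=(f_i^{a_i})_{i\in B}$ permutes the components of the closure of the corresponding forward orbit. One component $Y\neq X_B$ contains infinitely many $\xi_B(\nu)$, so it contains $Z_B$. It is invariant under an iterate of $g$. Its image in each $X_i$ is infinite, hence dense by Lemma \ref{lem:curves}(3). By Proposition \ref{prop:pairs}, two indices of $B$ are related. This contradiction proves (1).

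Attach each $j\notin S$ to some $i\in S$ related to it. This partitions $E$ into sets $B$, each containing one element $i$ of $S$. The fibre product over $X_i$ of the surfaces $C_{ij}$, $j\in B\setminus\{i\}$, is finite over $X_i$, contains $Z_B$, and is invariant under $(f_j^{a_j})_{j\in B}$ for suitable $a_j\geq1$.

Suppose that $Z_S=X_S$. Then $Z_B$ dominates $X_i$, so it is a two-dimensional component of this fibre product, and an iterate preserves it. It is finite over each $C_{ij}$, hence over each $X_j$. Finally $Z\subset\prod_BZ_B$, and this product is irreducible of dimension $2|S|\leq\dim Z$. So the two are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}\label{subsec:end}
Let $Z$ be a component of the Zariski closure of a subset of the product of the orbits. The Zariski closure of a set of $K$-points is defined over the countable field $K$. So we can choose in that subset a sequence $\xi(\nu)=(f_i^{n_i(\nu)}(x_i))_i$ that is generic in $Z$.

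After passing to a subsequence, each $n_i(\nu)$ with $i\in E$ is constant or tends to $\pm\infty$. A constant index splits off a point from $Z$, and we remove it. Replacing some $f_i$ by their inverses, we assume that $n_i(\nu)\to+\infty$ for $i\in E$. Let $S\subset E$ be given by Lemma \ref{lem:reduction} for $Z_E$. We claim that
\begin{equation}\label{eq:split}
 Z_{S\cup R}=X_S\times Z_R .
\end{equation}
This finishes the proof. Indeed, $Z_E$ is then special of dimension $2|S|$, and the inclusion $Z\subset Z_E\times Z_R$ is an equality by dimension.

Write $R=R_0\sqcup T$, where $T$ is the set of toric indices. By \eqref{eq:extend}, the sequence $y(\nu)=\xi_{R_0}(\nu)$ is of the kind allowed in Proposition \ref{prop:main}. Let $\pi:\G_m^{2|T|}\to X_T$ be the product of the maps in the definition of toric automorphisms. The orbit of a point under an automorphism of $\G_m^2$ has its coordinates in a finitely generated group. So, after a finite extension of $K$, we have $\xi_T(\nu)=\pi(\tau(\nu))$, where the coordinates of $\tau(\nu)$ lie in a finitely generated group $\Gamma\subset K^\times$.

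Let $P\in K[X_{S\cup R}]$ vanish on $Z_{S\cup R}$. Its pull-back by $\pi$ is a finite sum $\sum_m\tau^mP_m$ with $P_m\in K[X_{R_0}\times X_S]$. Pass to a subsequence along which each ratio of two monomials $\tau(\nu)^m$ is constant or injective modulo $k^\times$. Grouping the monomials with constant ratio, we can write
\[
 \tau(\nu)^m=\gamma_{\alpha(m)}(\nu)\,b_m\,c_m(\nu),
\]
where the $\gamma_\alpha$ are separated, $b_m\in\Gamma$, and $c_m(\nu)\in\Gamma\cap k^\times$. The group $\Gamma\cap k^\times$ is finitely generated and acts on $\A^1_k$ by multiplication. So we may append the $c_m(\nu)$ to $y(\nu)$ as new coordinates.

Apply Proposition \ref{prop:main} to the polynomials $\sum_{\alpha(m)=\alpha}b_mc_mP_m$. The sum \eqref{eq:sum} vanishes for every $\nu$. So, for all large $\nu$, each of these polynomials vanishes identically on $X_S$ once $y(\nu)$ is substituted. Thus $P$ vanishes on $X_S\times\{\xi_R(\nu)\}$ for all large $\nu$, hence on $X_S\times Z_R$. This proves \eqref{eq:split}.\qed

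\section{The algebraic torus}

The toric factors are handled by Laurent's theorem.

\begin{prop}\label{prop:toric}
If all the $f_i$ are toric, then every $\Ret(V)$ is a finite union of cosets, for any points $x_i$.
\end{prop}
\begin{proof}
After splitting $\Z^r$ into congruence classes and lifting, we may assume that $X_i=\G_m^2$. Then $f_i$ is a hyperbolic monomial map $M_i$ followed by a translation. Since $\det(M_i-\mathrm{id})\neq0$, it has a fixed point, and after a conjugation $f_i=M_i$.

Let $\Gamma$ be generated by the coordinates of the $x_i$, and let $G=\Gamma^{2r}$, written additively. By Theorem \ref{thm:laurent}(1), it is enough to study the condition $(M_i^{n_i}x_i)_i\in\gamma+H$, where $H\subset G$ is a subgroup. This is an equality in $G/H$, which is the product of a finite group and a free one.

The equality in the finite factor is a periodic condition on $n$, because $M_i$ permutes each finite group $\Gamma^2/d\,\Gamma^2$. The equality in the free factor is a system of affine linear equations in the numbers $\theta_i^{n_i}$ and $(\theta_i')^{n_i}$, where $\theta_i,\theta_i'$ are the eigenvalues of $M_i$. Apply Theorem \ref{thm:laurent}(1) to the image of the homomorphism $n\mapsto(\theta_i^{n_i},(\theta_i')^{n_i})_i$. The solutions form a finite union of cosets.
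\end{proof}

\section{Proof of Theorems \ref{thm:cosets} and \ref{thm:real}}

\subsection{Proof of Theorem \ref{thm:cosets}}\label{subsec:cosets}
We first show that the return set of a special subvariety is a finite union of cosets when the $x_i$ are not periodic. It is the product of the return sets of the $Z_B$, and the case of a point is clear. If $Z_B$ is a surface, its return set is stable under translation by $\pm a$, where $a=(a_i)_{i\in B}$. Fix $i\in B$. Modulo $\Z a$ we may assume $0\leq n_i<|a_i|$. As $Z_B$ is finite over $X_i$, this leaves finitely many $n$.

Now $\Ret(V)$ is the union of the return sets of the components of the closure of $V\cap\prod_i\OO_{f_i}(x_i)$. By Theorem \ref{thm:structure}, each of these is a product $\Ret(Z_E)\times\Ret(Z_R)$. The points $x_i$, $i\in E$, escape at some place, so they are not periodic, and the first factor is a finite union of cosets.

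If no $x_i$ is defined over $k$, then $R$ consists of toric indices, and Proposition \ref{prop:toric} applies to the second factor. If no $f_i$ is toric and one point is arbitrary, then $|R|\leq1$. We then use Bell's theorem \cite{Bel}: in characteristic zero, the return sets of one automorphism of an affine variety are finite unions of cosets of subgroups of $\Z$.\qed

\subsection{Proof of Theorem \ref{thm:real}}
The $\lambda_i$ are integers, so no $f_i$ is toric and all the $\rho_i$ equal $1$. By \S\ref{subsec:cosets}, it is enough to prove that the components are special. By Theorem \ref{thm:structure} with $k=\overline\Q$, we may assume that all the $x_i$ are algebraic. Let $K\subset\C$ be a number field over which the points and the data of \S\ref{sec:infinity} are defined, and let $v$ be the usual absolute value.

Choose a generic sequence as in \S\ref{subsec:end} and apply Lemma \ref{lem:reduction}. It remains to prove the following: if $n(\nu)\in\N^S$ is free, then no nonzero $P\in K[X_S]$ vanishes at all the points $\xi(\nu)$.

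All the orbits converge to the attracting points, by Lemma \ref{lem:escape}. So Step 1 of the proof of Proposition \ref{prop:main}, with $I=S$, gives
\begin{equation}\label{eq:realsum}
 P(\xi(\nu))=\sum_\beta c_\beta\,\varphi_\beta(\nu)\,(1+o(1)),\qquad c_\beta\in K^\times .
\end{equation}

We claim that there is $M\geq1$ such that $\mathbf u_i(f_i^n(x_i))^M$ is a positive real number for all $i$ and all large $n$. Take a real coordinate $e$ on $X_i$ that is unbounded on the forward orbit. By the proof of Lemma \ref{lem:basis},
\[
 e(f_i^{n+j}(x_i))=c\,\mathbf u_i(f_i^n(x_i))^m(1+o(1))
\]
with $c\neq0$ and $m\neq0$. The left side is real, so $\zeta_n=(\mathbf u_i/\overline{\mathbf u}_i)^m(f_i^n(x_i))$ converges. We have $\zeta_{n+1}=\zeta_n^{\lambda_i}$, and this map of the unit circle is expanding. So $\zeta_n$ is eventually equal to a fixed root of unity, which proves the claim.

Each ratio $\lambda_i^{n_i(\nu)}/\lambda_{i'}^{n_{i'}(\nu)}$ is an integral power of one fixed integer. Along a subsequence, it is therefore constant or tends to $0$ or $\infty$. Let $\beta\neq\beta'$ and put $m_i=m_{\beta,i}-m_{\beta',i}$. By \eqref{eq:orbit}, there are real numbers $r_i$ such that $\log|\mathbf u_i^{m_i}(f_i^{n-j}(x_i))|=r_i\lambda_i^n$ for $n$ large.

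Among the indices with $m_i\neq0$, let $B$ be the set of those for which $\lambda_i^{n_i(\nu)}$ has the largest order of growth, and fix $i_0\in B$. Then
\[
 \log\left|\frac{\varphi_\beta(\nu)}{\varphi_{\beta'}(\nu)}\right|=(r_B+o(1))\,\lambda_{i_0}^{n_{i_0}(\nu)},
 \qquad r_B=\sum_{i\in B}r_i\,\frac{\lambda_i^{n_i(\nu)}}{\lambda_{i_0}^{n_{i_0}(\nu)}},
\]
and $r_B$ does not depend on $\nu$.

Suppose that $r_B=0$. Take $a,b$ as in \eqref{eq:line}, and define $g$, $x'$, $\chi$ as in Step 2 of the proof of Proposition \ref{prop:main}. Then $|\chi(g^l(x'))|=1$ for $l$ large, so $\chi^M(g^l(x'))=1$ by the claim. By freeness, this contradicts Proposition \ref{prop:values}.

So every ratio $|\varphi_\beta/\varphi_{\beta'}|$ tends to $0$ or $\infty$. One term of \eqref{eq:realsum} dominates the others, and $P(\xi(\nu))\neq0$ for large $\nu$ in the subsequence.

For the last assertion of the theorem, note that an infinite subset of $\Z^2$ is unbounded. So a non-periodic integer point satisfies the hypothesis. A periodic point contributes a point to each component, and a congruence condition to its return set.\qed

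\subsection{Proof of Corollary \ref{cor:plane}}
The solutions give infinitely many points on the hypersurface $V=\{(z,w):P(z)=Q(w)\}$ of $\A^2\times\A^2$. Let $Z$ be a component of positive dimension of their Zariski closure.

Then $Z$ is special. In case (2) this is Theorem \ref{thm:real}. In case (1) it follows from Theorem \ref{thm:structure}: if $R$ is nonempty, then $Z_R$ is a point or $\A^2$, because by \cite{Bel} and Lemma \ref{lem:curves}(3) a curve contains only finitely many points of an orbit.

Since $P$ and $Q$ are nonconstant, $V$ contains no fibre of either projection. So $Z$ is a surface that is finite over both factors and invariant under some $(f^a,g^b)$ with $ab\neq0$. By Lemma \ref{lem:cover} its normalisation is a cover of each factor. The plane is simply connected, so both covers are isomorphisms. Hence $Z$ is the graph of an automorphism $\varphi$ of $\A^2$, and $\varphi\circ f^a=g^b\circ\varphi$.\qed

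\end{document}
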